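\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\inj}{\operatorname{inj}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Gaussian variance and the heat flow of harmonic maps into CAT(0)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that suitable weak solutions of the heat flow of harmonic maps into a CAT(0)-space are Lipschitz in space and time away from $t=0$. As in the theorem of Lin and Wang, the domain is any complete Riemannian manifold with bounded curvature and positive injectivity radius. The proof rests on a monotonicity formula for the variance of the solution with respect to a Gaussian measure. It uses no Bochner inequality, no variation of the domain, and no Moser iteration.
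\end{abstract}
\maketitle

\section{Introduction}

Eells and Sampson \cite{ES} showed that the heat flow deforms any smooth map between closed Riemannian manifolds into a harmonic map, provided that the target has non-positive curvature. Their gradient estimate comes from the Bochner inequality. For singular targets, the elliptic theory was founded by Gromov--Schoen \cite{GS}, Korevaar--Schoen \cite{KS} and Jost \cite{Jost}. In particular, it is proved in \cite{KS} that energy minimizing maps into any CAT(0)-space are locally Lipschitz. Mayer \cite{Mayer} constructed the corresponding gradient flow as a curve in $L^2$.

The regularity of this flow was settled only recently. Lin, Segatti, Sire and Wang \cite{LSSW} obtained the spatial Lipschitz continuity on $\R^n$, for bounded data, by elliptic regularization and a parabolic frequency function. Zhang and Zhu \cite{ZZ} proved local Lipschitz continuity in space and time on Riemannian domains by a Hamilton--Jacobi method, which Han, Zhang and Zhu \cite{HZZ} extended to RCD domains. Lin and Wang \cite{LW} found a more elementary route. They compare the solution with its translates along vector fields, control the errors by the tensor estimates of \cite[Section 2.4]{KS}, and apply Moser's iteration to the resulting weak Bochner inequality. Our aim is a simpler proof of their main theorem.

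We first fix the setting. Let $(X,d)$ be a complete separable CAT(0)-space. Thus $X$ is geodesic, and the point $P_\lambda$ at fraction $\lambda\in[0,1]$ of the geodesic from $P_0$ to $P_1$ satisfies
\begin{equation}\label{cat}
d^2(P,P_\lambda)\le(1-\lambda)d^2(P,P_0)+\lambda d^2(P,P_1)-\lambda(1-\lambda)d^2(P_0,P_1),\qquad P\in X.
\end{equation}
If $m$ is the midpoint of $P_2$ and $P_4$, then $d^2(P_1,P_3)\le2d^2(P_1,m)+2d^2(P_3,m)$, so \eqref{cat} gives the quadrilateral inequality
\begin{equation}\label{quad}
d^2(P_1,P_3)+d^2(P_2,P_4)\le d^2(P_1,P_2)+d^2(P_2,P_3)+d^2(P_3,P_4)+d^2(P_4,P_1).
\end{equation}

Let $(M,g)$ be a complete connected $n$-manifold without boundary, with distance $d_g$ and volume $dv$. On $L^2(M,X)$ we use the distance $d_2(w,w')=\|d(w,w')\|_{L^2(M)}$. With $\omega_n$ the volume of the unit ball of $\R^n$, put
\[
K_\eps(x,y)=\frac{n+2}{\omega_n\eps^{n+2}}\mathbf 1_{\{d_g(x,y)<\eps\}},\qquad
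e^w_\eps(x)=\int_MK_\eps(x,y)\,d^2(w(x),w(y))\,dv(y).
\]
The energy $E(w)$ is the supremum of $\limsup_{\eps\to0}\frac12\int\zeta e_\eps^w\,dv$ over $\zeta\in C_c(M,[0,1])$, and $H^1(M,X)$ consists of the $L^2$-maps of finite energy. We need only the following basic facts from \cite[Chapter 1 and Theorem 2.3.2]{KS}.
\begin{itemize}
\item[(E1)] $E$ is lower semicontinuous on $L^2(M,X)$. If $w\in H^1(M,X)$, then $e^w_\eps\,dv$ converges weakly as Radon measures to $|\nabla w|^2dv$, where $|\nabla w|^2\in L^1(M)$, and $E(w)=\frac12\int|\nabla w|^2dv$.
\item[(E2)] The directional energies of $w\in H^1(M,X)$ form a nonnegative symmetric tensor $\pi$ with $|\nabla w|^2=g^{ij}\pi_{ij}$. For each $P\in X$, the function $d(w,P)$ is in $H^1_{\rm loc}(M)$, and $|\partial_\xi d(w,P)|^2\le\pi(\xi,\xi)$ a.e.\ for every smooth vector field $\xi$. In particular $|\nabla d(w,P)|\le|\nabla w|$.
\end{itemize}
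Following \cite{LSSW}, a \emph{suitable weak solution} with initial value $u_0\in H^1(M,X)$ is a curve $u\in AC^2([0,\infty),L^2(M,X))$ of bounded energy such that $u(0)=u_0$ and
\begin{equation}\label{evi}
\frac12\frac{d}{dt}d_2^2(u(t),w)+E(u(t))\le E(w)\quad\text{in }\mathcal D'(0,\infty),\qquad\forall\, w\in H^1(M,X).
\end{equation}

Our observation is that one need not differentiate the equation in space. Let $G_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$, and consider, for $M=\R^n$, the variance
\[
V(s)=\iint d^2\big(u(x,t_0-s),u(y,t_0-s)\big)G_s(x)G_s(y)\,dx\,dy.
\]
The sub-caloricity of $d^2(u,P)$ bounds $V'$ from below by the Gaussian mean of $4|\nabla u|^2$. The Gaussian Poincar\'e inequality, which keeps its Euclidean constant for CAT(0) targets, bounds $V/s$ from above by the same quantity. Hence $V(s)/s$ is nondecreasing, and $V(s)=O(s)$ is a Lipschitz bound. On a manifold the errors are integrable in $s$. This yields \cite[Theorem 1.3]{LW}, in the following scale invariant form.

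\begin{theorem}\label{main}
Let $(X,d)$ be a CAT(0)-space, and let $(M,g)$ be complete, with $\inj(M)>0$ and $|\sec_g|\le\Lambda$. Every suitable weak solution $u$ with initial value $u_0\in H^1(M,X)$ has a representative that is locally Lipschitz on $M\times(0,\infty)$. More precisely, let $\delta>0$ and $R=\min\{\sqrt\delta,\ \inj(M),\ \Lambda^{-1/2}\}$. Then
\begin{equation}\label{lip}
d\big(u(x,t),u(y,t')\big)\le C(n)\Big(\frac{E(u_0)}{R^n}\Big)^{1/2}\Big(d_g(x,y)+\frac{|t-t'|}{R}\Big)
\end{equation}
for all $x,y\in M$ and $t,t'\ge\delta$, and
\begin{equation}\label{grad}
|\nabla u|^2+R^2|\partial_tu|^2\le C(n)R^{-n}E(u_0)\quad\text{a.e. in }M\times[\delta,\infty).
\end{equation}
\end{theorem}

The proof is complete modulo (E1), (E2) and the Rauch and Laplacian comparison theorems. It does not give the Bochner inequalities of \cite{LW,HZZ}, nor does it cover the more general domains of \cite{ZZ,HZZ}.

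Several ingredients are borrowed. The inequalities of Section 2 are known from \cite{ZZ,HZZ}. We prove them by the geodesic interpolation of \cite{KS,ZZ}, along the lines of \cite[Section 3]{LW}, and their use for the time derivative also follows those papers. Lemma \ref{poincare} is proved by Enflo's cube argument \cite{Enflo}, in a form analogous to the Efron--Stein inequality, and we claim no novelty for it. Poincar\'e inequalities for CAT(0) targets, and their interplay with the growth of harmonic maps under diffusion, appear in Gromov's work \cite{Gr1,Gr2}. For scalar functions, differentiating a variance along the heat flow is a standard device of Bakry--\'Emery theory \cite{BGL}. Monotonicity formulas with a Gaussian weight for harmonic map flows go back to Struwe \cite{Struwe}. What we have not found in the literature is the use of the monotonicity of $V(s)/s$ to prove Lipschitz regularity.

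\section{Sub-caloricity of $d^2(u,v)$}

Integrating \eqref{evi} with $w=u(a)$ shows that the mean of $E(u(\cdot))$ over any interval $[a,b]$ is at most $E(u(a))$. It follows that $E(u(t))$ is nonincreasing. Indeed, if $E(u(b))>E(u(a))$, lower semicontinuity gives a last time $a'\in[a,b)$ with $E(u(a'))\le E(u(a))$, and the mean over $[a',b]$ exceeds $E(u(a'))$. Therefore, for $0<h\le t$,
\begin{equation}\label{evi2}
d_2^2(u(t),w)-d_2^2(u(t-h),w)\le2h\big(E(w)-E(u(t))\big).
\end{equation}
Choosing $w=u(t-h)$, and then integrating in $t$, we get
\begin{equation}\label{speed}
d_2^2(u(t),u(t-h))\le2hE(u_0),\qquad\int_h^\infty d_2^2(u(t),u(t-h))\,dt\le2h^2E(u_0).
\end{equation}

\begin{lemma}\label{subcal}
Let $u,v$ be suitable weak solutions and let $P\in X$. Then, in $\mathcal D'(M\times(0,\infty))$,
\begin{align}
(\partial_t-\Delta)\,d^2(u,v)&\le0,\label{two}\\
(\partial_t-\Delta)\,d^2(u,P)&\le-2|\nabla u|^2.\label{one}
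\end{align}
\end{lemma}

\begin{proof}
We treat the two cases together. Put $\kappa=0$ in the first, and put $v\equiv P$, $\kappa=1$ in the second. A constant map trivially satisfies \eqref{speed}, as well as \eqref{evi2} for any $w$ that agrees with it off a compact set. Let $f=d^2(u,v)$ and $\phi\in C_c^\infty(M\times(0,\infty))$, $0\le\phi\le1$. Let $u_\phi$ be the point at fraction $\phi$ of the geodesic from $u$ to $v$, and $v_\phi$ the point at fraction $\phi$ of the geodesic from $v$ to $u$. We insert these maps in \eqref{evi2} and estimate the two sides.

\smallskip
\noindent\emph{The energies.} Fix $t$ and omit it from the notation. For $x,y\in M$ put
\[
\lambda=\phi(x),\quad\lambda'=\phi(y),\quad\theta=\lambda(1-\lambda')+\lambda'(1-\lambda),
\]
\[
A=d^2(u(x),u(y))+d^2(v(x),v(y)),\qquad B=d^2(u(x),v(y))+d^2(v(x),u(y)).
\]
We have $B\le f(x)+f(y)+(1-\kappa)A$. This is \eqref{quad} if $\kappa=0$, and an identity if $\kappa=1$. Applying \eqref{cat} to both arguments of each distance, we obtain, with $\psi=(1-2\phi)f$,
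\begin{align*}
d^2(u_\phi(x),u_\phi(y))+d^2(v_\phi(x),v_\phi(y))
&\le(1-\theta)A+\theta B-2\lambda(1-\lambda)f(x)-2\lambda'(1-\lambda')f(y)\\
&\le(1-\kappa\theta)A-\big(\phi(x)-\phi(y)\big)\big(\psi(x)-\psi(y)\big).
\end{align*}
Integrate this against $\zeta(x)K_\eps(x,y)$, where $\zeta\in C_c(M,[0,1])$ equals $1$ near the support of $\phi$. On the support of $K_\eps$ we have $\theta=2\lambda(1-\lambda)+O(\eps)$. By the symmetry of $K_\eps$ and Taylor's formula, the last term contributes, for small $\eps$,
\[
2\int_M\psi(x)\int_MK_\eps(x,y)\big(\phi(y)-\phi(x)\big)\,dv(y)\,dv(x)\ \xrightarrow{\ \eps\to0\ }\ \int_M\psi\Delta\phi\,dv.
\]
Using (E1) and taking the supremum over $\zeta$, we see that $u_\phi,v_\phi$ have finite energy and
\begin{equation}\label{space}
2\big(E(u_\phi)+E(v_\phi)-E(u)-E(v)\big)\le\int_M\big(\psi\Delta\phi-2\kappa\phi(1-\phi)|\nabla u|^2\big)\,dv.
\end{equation}

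\smallskip
\noindent\emph{The distances.} Let $u^-,v^-,f^-$ denote the values at time $t-h$. By \eqref{cat} and $d^2(u,u_\phi)=\phi^2f$,
\[
d^2(u,u_\phi)-d^2(u^-,u_\phi)\ge\phi\big(f-d^2(u^-,v)\big)-(1-\phi)d^2(u,u^-).
\]
Add the same inequality with $u$ and $v$ exchanged, and apply \eqref{quad} to $u^-,u,v,v^-$. This gives
\begin{equation}\label{time}
d^2(u,u_\phi)-d^2(u^-,u_\phi)+d^2(v,v_\phi)-d^2(v^-,v_\phi)\ge\phi(f-f^-)-d^2(u,u^-)-d^2(v,v^-).
\end{equation}

\smallskip
Now add \eqref{evi2} for $u$, with $w=u_\phi(t)$, to \eqref{evi2} for $v$, with $w=v_\phi(t)$. By \eqref{space} and \eqref{time},
\[
\int_M\phi\,\frac{f-f^-}{h}\,dv\le\frac{d_2^2(u,u^-)+d_2^2(v,v^-)}{h}+\int_M\big(\psi\Delta\phi-2\kappa\phi(1-\phi)|\nabla u|^2\big)\,dv.
\]
Integrate over $t>h$, move the difference quotient onto $\phi$, and let $h\to0$. The first term on the right disappears by \eqref{speed}, so
\[
\iint f\big(\partial_t\phi+(1-2\phi)\Delta\phi\big)\,dv\,dt\ge2\kappa\iint\phi(1-\phi)|\nabla u|^2\,dv\,dt.
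\]
Replace $\phi$ by $\sigma\phi$, divide by $\sigma$, and let $\sigma\downarrow0$.
\end{proof}

\section{Monotonicity of the variance}

We begin with the inequality that drives the flat case, and then carry out the argument on a manifold.

\subsection{Euclidean cubes with the Gaussian weight}

\begin{lemma}\label{poincare}
Let $w\in H^1(M,X)$, and let $Q=J^n$, with $J$ an interval, be a cube compactly contained in a coordinate chart. Then for every $s>0$,
\begin{equation}\label{poin}
\iint_{Q\times Q}d^2(w(x),w(y))G_s(x)G_s(y)\,dx\,dy\le4s\int_Q\sum_{i=1}^n\pi_{ii}\,G_s\,dx.
\end{equation}
\end{lemma}

\begin{proof}
For $x,y\in Q$ and $S\subset\{1,\dots,n\}$, let $x^S$ be obtained from $x$ by replacing $x_i$ with $y_i$ for all $i\in S$. Put
\[
D(S)=\iint_{Q\times Q}d^2(w(x),w(x^S))G_s(x)G_s(y)\,dx\,dy.
\]
For disjoint $S$ and $T$, apply \eqref{quad} to $w(x),w(x^S),w(x^{S\cup T}),w(x^T)$ and integrate. The measure is invariant under each exchange $x_i\leftrightarrow y_i$. So each diagonal contributes $D(S\cup T)$, and the sides contribute $D(S),D(T),D(S),D(T)$. Hence $D(S\cup T)\le D(S)+D(T)$, and the left side of \eqref{poin} is at most $\sum_iD(\{i\})$.

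It remains to treat one variable. Apply (E2) to a countable dense set of points $P$, and use the Cauchy--Schwarz inequality. On almost every line in the $i$-th direction, parametrized by $x_i$, we get
\[
d^2(w(a),w(b))\le(b-a)\int_a^b\pi_{ii}(c)\,dc\qquad\text{for a.e. }a<b\text{ in }J.
\]
Let $\gamma(c)=(4\pi s)^{-1/2}e^{-c^2/4s}$. Since $\int_c^\infty b\gamma(b)\,db=-\int_{-\infty}^ca\gamma(a)\,da=2s\gamma(c)$, we have
\[
\iint_{a<c<b}(b-a)\gamma(a)\gamma(b)\,da\,db=2s\gamma(c).
\]
By Fubini's theorem, $\iint_{J\times J}d^2(w(a),w(b))\gamma(a)\gamma(b)\,da\,db\le4s\int_J\pi_{ii}\gamma\,dc$. Integrating in the other variables, and using $\int_J\gamma\le1$, gives $D(\{i\})\le4s\int_Q\pi_{ii}G_s\,dx$.
\end{proof}

On $\R^n$, and ignoring the behavior at infinity, the rest of the argument reads
\[
V'(s)\ \ge\ 4\int|\nabla u|^2(x,t_0-s)\,G_s(x)\,dx\ \ge\ \frac{V(s)}{s}.
\]
The first inequality is \eqref{one}, used once in $x$ and once in $y$, and the second is \eqref{poin}. The exact constant in \eqref{poin} matters, since a larger one would give only a H\"older estimate. We now prove a localized version, which also covers $\R^n$.

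\subsection{Complete manifolds with bounded curvature}

In this subsection we assume that
\begin{equation}\label{normal}
|\sec_g|\le1,\qquad\inj(M)\ge1.
\end{equation}
We write $E_0=E(u_0)$. The constants $C$, and those implicit in $O(\cdot)$, depend only on $n$. Fix $x_0\in M$, take normal coordinates on $B_1(x_0)$, and put $r=|x|$. The comparison theorems give $(\sin r/r)^2\delta_{ij}\le g_{ij}\le(\sinh r/r)^2\delta_{ij}$ as quadratic forms, and
\[
C\ge\Delta r^2\ge2+2(n-1)r\cot r\ge2n-nr^2.
\]
For $0<s\le\frac1{4n}$, the function $\Gamma_s=e^{nr^2+2n^2s}G_s$ is a supersolution of the heat equation on $B_1(x_0)$. Indeed, with $c=\frac1{4s}-n\ge0$,
\[
\frac{\partial_s\Gamma_s}{\Gamma_s}=4(c+n)^2r^2-2nc\ \ge\ 4c^2r^2-c\,\Delta r^2=\frac{\Delta\Gamma_s}{\Gamma_s}.
\]
Let $Q=(-\frac1{2n},\frac1{2n})^n$. Fix a smooth radial cut-off $0\le\chi\le1$ that is compactly supported in $Q$ and equals $1$ for $r\le\frac1{4n}$. Define
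\[
k_s=\chi\Gamma_s,\qquad d\mu_s=k_s\,dv,\qquad Q_s=(-s^{1/4},s^{1/4})^n.
\]
Choose $s_0=s_0(n)\le\frac1{4n}$ so that $\chi=1$ on $Q_{s_0}$, and let $0<s\le s_0$ from now on. We have $r^2\le n\sqrt s$ on $Q_s$, while outside $Q_s$ both $\Gamma_s$ and its gradient are smaller than any power of $s$. Consequently,
\begin{gather}
d\mu_s=e^{O(\sqrt s)}G_s\,dx\quad\text{and}\quad\sum_i\pi_{ii}\le e^{C\sqrt s}g^{ij}\pi_{ij}\quad\text{on }Q_s,\label{in}\\
k_s\le Cs^{-n/2}\ \text{ on }M,\qquad k_s\le Cs^{n+2}\ \text{ outside }Q_s,\qquad\mu_s(M)=e^{O(\sqrt s)},\label{out}\\
(\partial_s-\Delta)k_s\ge-2\nabla\chi\cdot\nabla\Gamma_s-\Gamma_s\Delta\chi\ge-Cs^{n+1}\mathbf 1_Q.\label{super}
\end{gather}

Suppose that $f\ge0$ is continuous in $t$ with values in $L^1_{\rm loc}(M)$, and that $(\partial_t-\Delta)f\le-q$ in $\mathcal D'$, where $0\le q\in L^1_{\rm loc}$. Let $t_0>s_0$ and $0<a<b\le s_0$. Test with $\eta(t)k_{t_0-t}(x)$, and let $\eta$ increase to the indicator function of $(t_0-b,t_0-a)$. By \eqref{super},
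\begin{equation}\label{mean}
\int f(t_0-b)\,d\mu_b-\int f(t_0-a)\,d\mu_a\ge\int_a^b\Big(\int q(t_0-s)\,d\mu_s-Cs^{n+1}\int_Qf(t_0-s)\,dv\Big)ds.
\end{equation}
This one inequality will give the estimates in both space and time.

\begin{lemma}\label{mono}
Assume \eqref{normal}, let $t_0>s_0$, and put
\[
w_s=u(\cdot,t_0-s),\qquad V(s)=\iint d^2(w_s(x),w_s(y))\,d\mu_s(x)\,d\mu_s(y).
\]
There are constants $C_1,C_2$, depending only on $n$, such that
\[
e^{2C_1\sqrt s}\,\frac{V(s)}s+C_2sE_0
\]
is nondecreasing on $(0,s_0]$. Moreover, $V(s)\le CsE_0$ on $(0,s_0]$.
\end{lemma}

\begin{proof}
For $s,\tau\in(0,s_0]$ we have
\begin{equation}\label{crude}
\iint_{Q\times Q}d^2(w_s(x),w_\tau(y))\,dv(x)\,dv(y)\le CE_0.
\end{equation}
For $\tau=s$ this is Lemma \ref{poincare} with the weight $G_1$. The general case follows by the triangle inequality and \eqref{speed}.

Put $I(s)=\int|\nabla w_s|^2d\mu_s$. Split the integral defining $V(s)$ into $Q_s\times Q_s$ and its complement. Use Lemma \ref{poincare} and \eqref{in} on the first part, and \eqref{out} and \eqref{crude} on the second. This gives
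\begin{equation}\label{upper}
V(s)\le4se^{C\sqrt s}I(s)+Cs^2E_0.
\end{equation}

Next consider the continuous symmetric function
\[
W(s,\tau)=\iint d^2(w_s(x),w_\tau(y))\,d\mu_s(x)\,d\mu_\tau(y).
\]
By \eqref{one}, we may apply \eqref{mean} to $f=d^2(u,P)$ and $q=2|\nabla u|^2$, for every $P\in X$. Take $P=w_\tau(y)$ and integrate against $d\mu_\tau(y)$. By \eqref{out} and \eqref{crude},
\[
W(b,\tau)-W(a,\tau)\ge\int_a^b\Big(2\mu_\tau(M)I(s)-Cs^{n+1}\tau^{-n/2}E_0\Big)ds.
\]
Adding the cases $\tau=a$ and $\tau=b$, and using $W(a,b)=W(b,a)$, we find
\[
V(b)-V(a)\ge\int_a^b\Big(2\big(\mu_a(M)+\mu_b(M)\big)I(s)-Cs^{n+1}a^{-n/2}E_0\Big)ds.
\]
Insert the continuous lower bound for $I$ given by \eqref{upper}, divide by $b-a$, and let $b\downarrow a$. Since $\mu_a(M)=e^{O(\sqrt a)}$, the lower right Dini derivative of $V$ satisfies
\[
D_+V(s)\ge\Big(\frac1s-\frac{C_1}{\sqrt s}\Big)V(s)-CsE_0\qquad\text{for every }s\in(0,s_0).
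\]
Hence $D_+\big(e^{2C_1\sqrt s}V(s)/s\big)\ge-C_2E_0$. As $V$ is continuous, the monotonicity follows. The last assertion holds because $V(s_0)\le CE_0$ by \eqref{out} and \eqref{crude}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Replace $g$ by $R^{-2}g$ and $u(x,t)$ by $u(x,R^2t)$. This preserves \eqref{evi} and multiplies the energy by $R^{2-n}$. So we may assume \eqref{normal}, and it suffices to prove \eqref{lip} and \eqref{grad} with $R=1$ for times at least $1$. Fix $t\ge1$.

\smallskip
\noindent\emph{The estimate in space.} Apply Lemma \ref{mono} with $t_0=t+s$. Since $k_s\ge C^{-1}s^{-n/2}$ on $B_{\sqrt s}(x_0)$, the choice $s=4\eps^2\le s_0$ gives
\[
\int_{B_\eps(x_0)}e^{u(t)}_\eps\,dv\le\frac{C}{\eps^{n+2}}\iint_{B_{2\eps}(x_0)\times B_{2\eps}(x_0)}d^2(u(x,t),u(y,t))\,dv(x)\,dv(y)\le C\eps^nE_0
\]
for every $x_0\in M$. Multiply by $\zeta(x_0)/(\omega_n\eps^n)$, where $0\le\zeta\in C_c(M)$, and integrate in $x_0$. The functions $x\mapsto(\omega_n\eps^n)^{-1}\int_{B_\eps(x)}\zeta\,dv$ converge uniformly to $\zeta$. So Fubini's theorem and (E1) give $\int\zeta|\nabla u(t)|^2dv\le CE_0\int\zeta\,dv$, that is,
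\[
|\nabla u(t)|^2\le CE_0\quad\text{a.e. in }M.
\]
By (E2), the functions $d(u(\cdot,t),P)$, with $P$ in a countable dense subset of $X$, are $C\sqrt{E_0}$-Lipschitz off a common null set. Hence so is $u(\cdot,t)$. Since $X$ is complete, $u(\cdot,t)$ has a $C\sqrt{E_0}$-Lipschitz representative on $M$. We use this representative for each $t\ge1$.

\smallskip
\noindent\emph{The estimate in time.} For $h>0$, the map $u(\cdot,\cdot+h)$ is also a suitable weak solution. By \eqref{two}, we may apply \eqref{mean} to $f(x,\tau)=d^2(u(x,\tau),u(x,\tau+h))$ and $q=0$. Take $a<s_0/2$ and $t_0=t+a$, and average over $b\in(s_0/2,s_0)$. By \eqref{out} and \eqref{speed},
\[
\int f(\cdot,t)\,d\mu_a\le C\int_0^\infty\!\!\int_Mf\,dv\,d\tau\le Ch^2E_0.
\]
As $a\downarrow0$, the measures $\mu_a$ converge to the Dirac mass at $x_0$, and $f(\cdot,t)$ is continuous. Therefore
\[
d^2(u(x_0,t),u(x_0,t+h))\le Ch^2E_0\qquad\text{for all }x_0\in M\text{ and }h>0.
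\]
In particular $|\partial_tu|^2\le CE_0$. The two estimates together give \eqref{lip} and \eqref{grad}. Since $\delta>0$ is arbitrary and continuous representatives are unique, $u$ is locally Lipschitz on $M\times(0,\infty)$. \qed

\end{document}
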